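\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\EE{\mathbb{E}}
\newcommand\calH{\mathcal{H}}
\newcommand\calL{\mathcal{L}}
\newcommand\e{\varepsilon}
\newcommand\dist{{\mathrm{dist}}}
\newcommand\rel{{\mathrm{rel}}}
\newcommand\loc{{\mathrm{loc}}}
\newcommand\one{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\LARGE Singular kernels, random rounding, and the line-tension
limit of dislocation models\\[5mm]}
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.8\textwidth}
We give a short proof of the theorem of Conti, Garroni and M\"uller which
identifies the $\Gamma$-limit of a vector-valued phase-field model of
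dislocations with the $BV$-relaxation of the energy of straight interfaces.
We mollify the indicator functions of the phases once and round the result at
random. The expected line energy of the rounded function is given by the
coarea formula. To leading order it can exceed the nonlocal energy only where
three different phases are close to each other, and a configuration of four
lines shows that this error telescopes over the length scales. No rigidity
estimate, covering or gluing is needed.
\end{minipage}
\end{center}

\section{Introduction}
\subsection{The result}

This paper is concerned with the energy
\begin{alignat}{1}\label{eq:energy}
E_\e^*[u,\Omega]={}&\int_{\Omega\times\Omega}
(u(x)-u(y))\cdot\Gamma(x-y)\,(u(x)-u(y))\,dx\,dy \nonumber\\
&+\frac1\e\int_\Omega\dist^2(u(x),\Z^N)\,dx
\end{alignat}
of a function $u:\Omega\subset\R^2\to\R^N$, where the matrix-valued kernel
$\Gamma$ is homogeneous of degree $-3$. It comes from the dislocation model of
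Koslowski, Cuiti\~no and Ortiz \cite{KCO}. The components of $u$ measure the
slip along $N$ Burgers vectors, and the double integral is the elastic energy
caused by the slip. An interface between two points of $\Z^N$ represents a
dislocation, and has an energy of order $\ln(1/\e)$.

For scalar $u$ the limit $\e\to0$ was found by Alberti, Bouchitt\'e and
Seppecher \cite{ABS94,ABS98} in the case of two wells, and by Garroni and
M\"uller \cite{GM06} in the case of a periodic potential and an anisotropic
kernel; see \cite{GP26} for a recent extension to intermediate wells. In these
problems flat interfaces are optimal. For $N\ge2$, Cacace and Garroni
\cite{CG09} discovered that an interface can gain energy by splitting and
oscillating, and represented the limit as a line integral with an implicit
density. The density was determined by Conti, Garroni and M\"uller
\cite{CGM11}.

Their assumptions, which we keep, are that
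$\Gamma(z)=|z|^{-3}\hat\Gamma(z/|z|)$, with $\hat\Gamma$ a measurable map from
$S^1$ to the symmetric $N\times N$ matrices, and that for some $c\ge1$
\begin{equation}\label{eq:elliptic}
\frac1c|s|^2\le q_h(s):=s\cdot\hat\Gamma\Big(\frac h{|h|}\Big)s\le c|s|^2
\qquad\text{for all } s\in\R^N,\ h\in\R^2\setminus\{0\}\,.
\end{equation}
Only the even part of $\Gamma$ enters (\ref{eq:energy}), so we take $\Gamma$
even. A straight interface with normal $\nu$ and jump $s$ then has the line
tension
\begin{equation}\label{eq:gamma0}
\gamma_0(\nu,s)=2\int_{\{x\cdot\nu=1\}}s\cdot\Gamma(x)s\,d\calH^1(x)
=\int_{S^1}q_\theta(s)\,|\nu\cdot\theta|\,d\theta\,,
\end{equation}
where we substituted $x=\theta/(\theta\cdot\nu)$. (If $\Gamma$ is not even, all
that follows holds with the last integral as the definition of $\gamma_0$.)
Let $\gamma_0^\rel$ be the $BV$-relaxation of $\gamma_0$, see
Remark~\ref{rem:relax}. We set
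\begin{equation*}
E_0[u,\Omega]=\int_{J_u\cap\Omega}\gamma_0(\nu,[u])\,d\calH^1\,,\qquad
E_0^\rel[u,\Omega]=\int_{J_u\cap\Omega}\gamma_0^\rel(\nu,[u])\,d\calH^1
\end{equation*}
for $u\in BV(\Omega;\Z^N)$, and extend both functionals by $+\infty$ to the
rest of $L^1(\Omega;\R^N)$.

\begin{theorem}[{\cite[Theorem 1.1]{CGM11}}]\label{thm:main}
If $\Omega\subset\R^2$ is a bounded Lipschitz domain and $\Gamma$ is as above,
then, in the topology of $L^1(\Omega;\R^N)$,
\begin{equation*}
\Gamma\hbox{-}\lim_{\e\to0}\frac1{\ln(1/\e)}E_\e^*=E_0^\rel\,.
\end{equation*}
\end{theorem}

The hard part is the lower bound. In \cite{CGM11} the phase field is first
replaced by a $BV$ function, which is then mollified repeatedly. On a scale
where mollification hardly decreases the total variation, a rigidity estimate
based on the Korn--Poincar\'e inequality shows that the function is close to a
monotone one-dimensional profile in most squares of a grid. The profiles are
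made lattice-valued, the remaining squares are treated separately, and the
pieces are glued together. To our knowledge this has remained the only proof;
the approach was carried over to a diverging number of dislocations in
\cite{CGM23}.

We retain two ideas from \cite{CGM11}: the energy is an average over length
scales, and a monotone quantity singles out a scale without microstructure.
The rest of the argument is different. We treat the points of $\Z^N$ as
labels and mollify their indicator functions, rather than $u$. A sharp
interface is recovered from the resulting volume fractions by one global
formula. The only geometric fact we then need is that three labels are rarely
seen together, and this has an elementary proof. Besides textbook properties
of $BV$ functions we use only the relaxation theorem for $E_0$, which is taken
as known in \cite{CGM11} as well and does not involve the nonlocal energy.

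\subsection{Connection with rounding and quantitative differentiation}

The rounding in Section~\ref{sec:rounding} is the exponential clocks scheme of
Buchbinder, Naor and Schwartz \cite{BNS18}, devised for the multiway cut
problem; see also Ge, He, Ye and Zhang \cite{GHYZ11}. Lemma~\ref{lem:rounding}
is a continuum version of their computation of the probability that an edge is
cut, in which we keep track of the two labels and of the normal. Random
rounding was used as a substitute for the coarea formula for partitions, with
another scheme, by Lellmann, Lenzen and Schn\"orr \cite{LLS13}.

Section~\ref{sec:three} is inspired by Cheeger, Kleiner and Naor \cite{CKN11},
who use that the failure of a set to be monotone along lines is summable over
the scales, and that almost monotone sets are close to half-spaces. Our
Lemma~\ref{lem:three} avoids the second, harder, statement. Monotonicity in
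the scale as a consequence of the triangle inequality is also central to the
work of Esedo\u{g}lu and Otto \cite{EO15} on multiphase threshold dynamics.

Finally, lower bounds by mollification and Jensen's inequality are standard
for nonlocal energies, see Ponce \cite{Ponce04} and, for partitions,
Alicandro, Fusco and Leone \cite{AFL26}. They give the sharp constant for
interactions such as $|u(x)-u(y)|$ which obey the triangle inequality. This is
not the case for the quadratic forms $q_h$.

\section{Outline of the proof}

We write
\begin{equation*}
\lambda=\ln\frac1\e\,,\qquad E_\e=\frac1\lambda E_\e^*\,.
\end{equation*}
Theorem~\ref{thm:main} consists of an upper bound, which is proved by a direct
computation in Section~\ref{sec:upper}, and of the following statement.

\begin{theorem}\label{thm:lower}
If $\e_i\to0$ and $u_i\to u_0$ in $L^1(\Omega;\R^N)$, then
\begin{equation*}
E_0^\rel[u_0,\Omega]\le\liminf_{i\to\infty}E_{\e_i}[u_i,\Omega]\,.
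\end{equation*}
\end{theorem}

\begin{remark}\label{rem:relax}
Let $Q_\nu$ be the closed unit square centered at $0$ with a side orthogonal
to $\nu$. By definition, $\gamma_0^\rel(\nu,s)$ is the infimum of
$\int_{J_v\cap Q_\nu}\gamma_0(\nu_v,[v])\,d\calH^1$ over all
$v\in BV_\loc(\R^2;\Z^N)$ which equal $s\one_{\{x\cdot\nu>0\}}$ outside
$Q_\nu$. In particular $\gamma_0^\rel\le\gamma_0$. We use two known facts.
\begin{itemize}
\item[(R1)] For every bounded Lipschitz set $\omega$, the functional
$E_0^\rel[\cdot,\omega]$ is the lower semicontinuous envelope of
$E_0[\cdot,\omega]$ in $L^1(\omega;\R^N)$.
\item[(R2)] There is $K\ge1$ such that
$K^{-1}|s|\le\gamma_0^\rel(\nu,s)\le K|s|$ for all $\nu\in S^1$, $s\in\Z^N$.
\end{itemize}
The theory goes back to Ambrosio and Braides \cite{AB90}. For $\Z^N$, and for
any finite Borel density which vanishes at $s=0$ and is bounded below by a
multiple of $|s|$, these are Theorem~3.1 and Lemma~3.2(iv) of Conti, Garroni
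and Massaccesi \cite{CGMa15}.

The statements in \cite{CGMa15} concern divergence-free measures with
multiplicity in $\Z^N$, which in the plane are locally the rotated gradients
of $\Z^N$-valued $BV$ functions. Holes of $\omega$ play no role: the periods
around them are integer vectors and are weakly continuous, so a sequence
converging to a gradient eventually consists of gradients. The cell problem in
\cite{CGMa15} is posed on the disc inscribed in $Q_\nu$, and has the same
value. Indeed, a competitor for the disc is one for the square, and the
opposite inequality is lower semicontinuity applied to a row of small,
slightly separated copies of a competitor for the square.
\end{remark}

By (R1), it is enough to find near any $u$ a function $w\in BV(\omega;\Z^N)$,
for $\omega\subset\subset\Omega$, whose line energy is not much larger than
$E_\e[u,\Omega]$. We replace $u$ by the nearest lattice point $v$, let
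$p_z(x)$ be the volume fraction of the phase $\{v=z\}$ at distance $\rho$ from
$x$, and set
\begin{equation*}
w(x)=\text{the $z\in\Z^N$ for which }\ p_z(x)/\tau_z\ \text{ is largest}\,,
\end{equation*}
with independent exponential random variables $\tau_z$. If there are only two
phases, this amounts to cutting $p_z$ at a uniformly distributed level, and
the coarea formula and Jensen's inequality give the sharp estimate. In general
the same computation works, with an error that counts triples of nearby points
in three different phases. The error is bounded by $g(\rho)-g(3\rho)$, for a
function $g\ge0$ controlled by the energy, and therefore disappears when we
average over $\ln\rho$.

Section~\ref{sec:scales} splits the energy into scales. Triples are counted in
Section~\ref{sec:three}, and the line energy of $w$ is computed in
Section~\ref{sec:rounding}. The two are combined in
Section~\ref{sec:control}, and $\rho$ is chosen in Section~\ref{sec:choice}.
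We denote by $B_r$ the disc of radius $r$ centered at $0$, and by $C$ constants
depending only on $N$, $\Gamma$ and $\Omega$. We fix
$\varphi\in C_c^\infty(B_{1/5};[0,\infty))$ with integral one and write
$\varphi_\rho(x)=\rho^{-2}\varphi(x/\rho)$.

\section{Decomposition of the nonlocal term}\label{sec:scales}

With $\Omega_h=\Omega\cap(\Omega-h)$, the energy of $u$ on the scale $r>0$ is
\begin{equation*}
F_r[u]=\frac3{r^3}\int_{B_r}\int_{\Omega_h}q_h\big(u(x+h)-u(x)\big)\,dx\,dh\,.
\end{equation*}

\begin{lemma}\label{lem:scales}
Let $u,v\in L^2(\Omega;\R^N)$ and $\e,r,\alpha>0$. Then
\begin{gather}
E_\e^*[u,\Omega]=\int_0^\infty F_r[u]\,\frac{dr}r
+\frac1\e\int_\Omega\dist^2(u,\Z^N)\,dx\,,\label{eq:decomp}\\
\frac1{r^3}\int_{\{x,y\in\Omega:\ |x-y|<r\}}|u(x)-u(y)|^2\,dx\,dy
\le CF_r[u]\le\frac{C}{r}\|u\|_{L^2}^2\,,\label{eq:compare}\\
\Big(\int_\alpha^\infty F_r[v]\,\frac{dr}r\Big)^{1/2}\le
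\Big(\int_\alpha^\infty F_r[u]\,\frac{dr}r\Big)^{1/2}
+\frac C{\sqrt\alpha}\|u-v\|_{L^2}\,.\label{eq:perturb}
\end{gather}
\end{lemma}
\begin{proof}
The identity follows from $\int_{|h|}^\infty3r^{-4}dr=|h|^{-3}$, and
(\ref{eq:compare}) from (\ref{eq:elliptic}). The left-hand side of
(\ref{eq:perturb}) is a seminorm in $v$, which by (\ref{eq:compare}) is at most
$C\alpha^{-1/2}\|v\|_{L^2}$.
\end{proof}

It is convenient to have a version of $q_h$ with linear growth. Let
$\tilde q_h(s)=q_h(s)$ if $|s|\le cK$, and $\tilde q_h(s)=K|s|$ otherwise. By
(\ref{eq:elliptic}),
\begin{equation}\label{eq:qtilde}
\tilde q_h(s)\le q_h(s)\qquad\text{and}\qquad\tilde q_h(s)\le C|s|\,.
\end{equation}
For $\xi\in\R^2$ and any $r>0$ we put
\begin{equation}\label{eq:gammatilde}
\tilde\gamma(\xi,s)=\int_{S^1}\tilde q_\theta(s)\,|\xi\cdot\theta|\,d\theta
=\frac3{r^3}\int_{B_r}\tilde q_h(s)\,|\xi\cdot h|\,dh\,.
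\end{equation}
This function is even in each variable and one-homogeneous in $\xi$. For
$\nu\in S^1$, the value $\tilde\gamma(\nu,s)$ is either $\gamma_0(\nu,s)$ or
$4K|s|$. Hence $\gamma_0^\rel\le\tilde\gamma$, by (R2).

\section{Triples of points in different phases}\label{sec:three}

Let $v:\Omega\to\Z^N$ be measurable, and extend it by zero to $\R^2$. For
$h,k\in\R^2$ and $\rho>0$ we define
\begin{align*}
G(h)&=\calL^2\big(\{x\in\R^2: v(x+h)\ne v(x)\}\big)\,,\qquad
g(\rho)=\frac1{\rho^3}\int_{B_\rho}G(h)\,dh\,,\\
T(h,k)&=\calL^2\big(\{x\in\R^2: v(x),\ v(x+h),\ v(x+k)
\text{ are pairwise different}\}\big)\,.
\end{align*}
Different lattice points have distance at least one, so
$G(h)\le\int_{\Omega_h}|v(x+h)-v(x)|^2dx+\calL^2(\Omega\triangle(\Omega-h))$.
The last term is at most $|h|\,\calH^1(\partial\Omega)$. Thus
\begin{equation}\label{eq:gbound}
0\le g(\rho)\le C\,(F_\rho[v]+1)\,.
\end{equation}

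\begin{lemma}\label{lem:three}
The function $D(h)=3G(h)-G(3h)$ is nonnegative, and
\begin{equation}\label{eq:four}
T(h,k)\le D(h)+D(k)+D(2h+k)+D(h+2k)\,.
\end{equation}
Consequently, for every $\rho>0$,
\begin{equation}\label{eq:threeavg}
\int_{B_{\rho/5}}\int_{B_{2\rho/5}}T(h,k)\,dk\,dh
\le C\rho^5\big(g(\rho)-g(3\rho)\big)\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $n(y)\in\{0,1,2,3\}$ be the number of steps of the progression
$y,\,y+h,\,y+2h,\,y+3h$ in which $v$ changes. We call the progression
\emph{bad} if $n(y)\ge2$. Clearly
\begin{equation*}
n(y)\ge\one_{\{v(y+3h)\ne v(y)\}}+\one_{\{n(y)\ge2\}}\,.
\end{equation*}
Since $\int n\,dy=3G(h)$, the starting points of the bad progressions with
step $h$ form a set of measure at most $D(h)$. In particular $D(h)\ge0$.

Suppose now that $v(x)$, $v(x+h)$, $v(x+k)$ are pairwise different. To prove
(\ref{eq:four}) it suffices to show that one of the following progressions,
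whose steps are $h$, $k$, $2h+k$ and $h+2k$, is bad:
\begin{equation*}
\begin{array}{llll}
x-2h,\quad& x-h,\quad& x,& x+h\,;\\
x-2k,& x-k,& x,& x+k\,;\\
x-2h,& x+k,& x+2h+2k,\quad& x+4h+3k\,;\\
x-2k,& x+h,& x+2h+2k,& x+3h+4k\,.
\end{array}
\end{equation*}
Assume that none is. In the first two $v$ changes in the last step, hence
$v(x-2h)=v(x-2k)=v(x)$. Then in the other two $v$ changes in the first step,
hence $v(x+k)=v(x+2h+2k)=v(x+h)$. This is a contradiction.

For $h\in B_{\rho/5}$ and $k\in B_{2\rho/5}$ the four arguments of $D$ in
(\ref{eq:four}) lie in $B_\rho$. Therefore the integral in
(\ref{eq:threeavg}) is at most $C\rho^2\int_{B_\rho}D\,dh$, and a change of
variables gives $\int_{B_\rho}D\,dh=3\rho^3(g(\rho)-g(3\rho))$.
\end{proof}

\section{Random rounding}\label{sec:rounding}

The next lemma turns smooth volume fractions into a partition.

\begin{lemma}\label{lem:rounding}
Let $Z\subset\Z^N$ be finite, let $p_z\in C^\infty(\R^2;[0,1])$, $z\in Z$,
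satisfy $\sum_zp_z=1$, and let $\omega\subset\R^2$ be bounded and open. There
is a random function $w:\omega\to Z$, almost surely in $BV(\omega;\Z^N)$, such
that $w(x)=z$ has probability $p_z(x)$ for all $x$ and $z$, and
\begin{equation}\label{eq:rounding}
\EE\,E_0^\rel[w,\omega]\le\frac12\sum_{z,z'\in Z}\int_\omega
\tilde\gamma\big(p_{z'}\nabla p_z-p_z\nabla p_{z'},\,z-z'\big)\,dx\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $\tau_z$, $z\in Z$, be independent random variables with density $e^{-t}$
on $(0,\infty)$. Let $w(x)$ be the $z$ which maximizes $p_z(x)/\tau_z$, ties
being broken by a fixed order of $Z$. The maximum is positive. If $p_z(x)>0$,
the probability of $w(x)=z$ is
$\int_0^\infty e^{-t}\prod_{z'\ne z}e^{-tp_{z'}(x)/p_z(x)}dt=p_z(x)$.

Fix $z\ne z'$, and let $S_{zz'}$ be the relatively closed set of those
$x\in\omega$ for which both $z$ and $z'$ are maximizers. Consider
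$f=p_z/p_{z'}$ on $U=\omega\cap\{p_zp_{z'}>0\}$, and write $\tau_{z'}=t$,
$\tau_z=\sigma t$. The pair $(t,\sigma)$ has density $te^{-t(1+\sigma)}$. We
have $S_{zz'}\subset U\cap\{f=\sigma\}$, and by Sard's theorem this level set
is, for almost every $\sigma$, a smooth curve with normal
$\nu=\nabla f/|\nabla f|$. A point of the curve belongs to $S_{zz'}$ if and
only if $\tau_{z''}\ge tp_{z''}/p_{z'}$ for all other $z''\in Z$. Given $t$ and
$\sigma$, this has probability $e^{-t(1-p_z-p_{z'})/p_{z'}}$. On the curve
$\sigma=p_z/p_{z'}$, so that
\begin{equation*}
\int_0^\infty te^{-t(1+\sigma)}\,e^{-t(1-p_z-p_{z'})/p_{z'}}\,dt
=\int_0^\infty te^{-t/p_{z'}}\,dt=p_{z'}^2\,.
\end{equation*}
By Fubini's theorem and the coarea formula, for every continuous, positively
one-homogeneous $\psi:\R^2\to[0,\infty)$,
\begin{align}
\EE\int_{S_{zz'}}\psi(\nu)\,d\calH^1
&=\int_0^\infty\int_{U\cap\{f=\sigma\}}p_{z'}^2\,\psi(\nu)\,d\calH^1d\sigma
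\nonumber\\
&=\int_U\psi\big(p_{z'}^2\nabla f\big)\,dx
=\int_U\psi\big(p_{z'}\nabla p_z-p_z\nabla p_{z'}\big)\,dx\,.\label{eq:coarea}
\end{align}

The choice $\psi(\xi)=|\xi|$ shows that the sets $S_{zz'}$ almost surely have
finite length. Since $w$ is bounded and locally constant outside their union,
it belongs to $BV(\omega;\Z^N)$ \cite[Proposition~4.4]{AFP}. By continuity of
$p$, the set where $w$ jumps between $z$ and $z'$ is contained in $S_{zz'}$,
and its normal is $\pm\nu$ at $\calH^1$-almost every point. We obtain
(\ref{eq:rounding}) by using $\gamma_0^\rel\le\tilde\gamma$, taking
$\psi=\tilde\gamma(\cdot,z-z')$ in (\ref{eq:coarea}), and summing over
unordered pairs.
\end{proof}

\section{Control of the line energy on one scale}\label{sec:control}

We apply Lemma~\ref{lem:rounding} to the mollified phases of $v$, and compare
the result with the energy of $v$ on a scale somewhat below that of the
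mollification.

\begin{proposition}\label{prop:onescale}
Let $v:\Omega\to\Z^N$ be measurable with finitely many values, and let $g$ be
as in Section~\ref{sec:three}. Let $\omega\subset\subset\Omega$ be open,
$0<\rho<\dist(\omega,\partial\Omega)$ and $M\ge5$. Then there is
$w\in BV(\omega;\Z^N)$ with
\begin{equation}\label{eq:onescale}
E_0^\rel[w,\omega]+\frac{\|w-v\|_{L^1(\omega)}}{M\rho}
\le F_{\rho/M}[v]+\frac CMF_\rho[v]+CM^5\big(g(\rho)-g(3\rho)\big)\,.
\end{equation}
\end{proposition}
\begin{proof}
{\bfseries Step 1. Construction.}
Extend $v$ by zero, let $Z$ be its set of values, and let $(e_z)_{z\in Z}$ be
the standard basis of $\R^Z$. We set
\begin{equation*}
\chi(y)=e_{v(y)}\,,\qquad p=\varphi_\rho*\chi\,,\qquad r=\rho/M\,,
\end{equation*}
and take $w$ from Lemma~\ref{lem:rounding}. It is enough to prove
(\ref{eq:onescale}) for the expectation of the left-hand side. Since
$|s|\le|s|^2$ on $\Z^N$, (\ref{eq:compare}) gives
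\begin{equation}\label{eq:L1}
\EE\|w-v\|_{L^1(\omega)}=\int_\omega\int\varphi_\rho(x-y)\,|v(y)-v(x)|\,dy\,dx
\le C\rho F_\rho[v]\,,
\end{equation}
which takes care of the second term.

For $P,Q\in\R^Z$ let $(P\wedge Q)_{zz'}=P_zQ_{z'}-P_{z'}Q_z$. On matrices we
use the seminorm
\begin{equation*}
\|A\|_h=\frac12\sum_{z,z'\in Z}\tilde q_h(z-z')\,|A_{zz'}|\,,
\qquad\text{so that}\qquad\|e_z\wedge e_{z'}\|_h=\tilde q_h(z-z')\,.
\end{equation*}
Writing $\partial_h=h\cdot\nabla$ and recalling (\ref{eq:gammatilde}), we can
restate (\ref{eq:rounding}) as
\begin{equation}\label{eq:wedge}
\EE\,E_0^\rel[w,\omega]\le\frac3{r^3}\int_{B_r}\int_\omega
\|p\wedge\partial_hp\|_h\,dx\,dh\,.
\end{equation}

{\bfseries Step 2. From derivatives to differences.}
Fix $h\in B_r$. The Taylor remainder
$R_h=\partial_h\varphi_\rho-\varphi_\rho(\cdot+h)+\varphi_\rho$ vanishes
outside $B_{2\rho/5}$ and obeys
$|R_h|\le C|h|^2\rho^{-4}\le CM^{-2}\rho^{-2}$. We have
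$\partial_hp=\varphi_\rho*(\chi(\cdot+h)-\chi)+R_h*\chi$, and therefore
\begin{align}
\|p\wedge\partial_hp\|_h(x)\le{}&\iint\varphi_\rho(x-y')\,\varphi_\rho(x-y)\,
\big\|\chi(y')\wedge\big(\chi(y+h)-\chi(y)\big)\big\|_h\,dy\,dy'\nonumber\\
&+\frac{C}{M^2\rho^2}\int\!\!\int_{x+B_{2\rho/5}}\varphi_\rho(x-y')\,
|v(y)-v(y')|^2\,dy\,dy'\,.\label{eq:jensen}
\end{align}
To bound the first integrand let $z_0=v(y)$, $z_1=v(y+h)$, $z_2=v(y')$. If two
of these coincide, then $e_{z_2}\wedge(e_{z_1}-e_{z_0})$ is either $0$ or
$e_{z_0}\wedge e_{z_1}$, and its seminorm is at most $q_h(z_1-z_0)$. Otherwise,
by (\ref{eq:qtilde}), its seminorm is at most $C(|z_0-z_2|+|z_1-z_2|)$. Using
$t\le M^2+t^2/M^2$ we find in both cases
\begin{align}
\|e_{z_2}\wedge(e_{z_1}-e_{z_0})\|_h\le{}&q_h(z_1-z_0)
+\frac C{M^2}\big(|z_0-z_2|^2+|z_1-z_2|^2\big)\nonumber\\
&+CM^2\,\one_{\{z_0,\,z_1,\,z_2\text{ pairwise different}\}}\,.
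\label{eq:pointwise}
\end{align}

{\bfseries Step 3. Integration.}
We insert (\ref{eq:pointwise}) in (\ref{eq:jensen}) and integrate over
$x\in\omega$. All points $y$, $y+h$, $y'$ which contribute lie in
$x+B_{2\rho/5}$, hence in $\Omega$ and at mutual distances less than $\rho$. For
the term $q_h(z_1-z_0)$ we integrate first in $y'$ and then in $x$, and use
$\int\varphi_\rho=1$. For the other terms of (\ref{eq:pointwise}) we use that
$\int\varphi_\rho(x-y')\varphi_\rho(x-y)\,dx$ is at most $C\rho^{-2}$, and
vanishes unless $k=y'-y\in B_{2\rho/5}$. All quadratic error terms, including
the last one in (\ref{eq:jensen}), are then estimated by (\ref{eq:compare}).
The result is
\begin{align*}
\int_\omega\|p\wedge\partial_hp\|_h\,dx\le{}&
\int_{\Omega_h}q_h\big(v(y+h)-v(y)\big)\,dy\\
&+\frac{C\rho}{M^2}F_\rho[v]+\frac{CM^2}{\rho^2}\int_{B_{2\rho/5}}T(h,k)\,dk\,.
\end{align*}
Finally we multiply by $3/r^3=3M^3/\rho^3$ and integrate over
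$h\in B_r\subset B_{\rho/5}$. The first term becomes $F_r[v]$, the second one
$CM^{-1}F_\rho[v]$, and by (\ref{eq:threeavg}) the third one is at most
$CM^5(g(\rho)-g(3\rho))$. Together with (\ref{eq:L1}) and (\ref{eq:wedge})
this proves (\ref{eq:onescale}).
\end{proof}

\section{Choice of the scale and proof of the lower bound}\label{sec:choice}

Averaging over $\rho$ gives a quantitative form of the lower bound.

\begin{proposition}\label{prop:approx}
Let $\omega\subset\subset\Omega$ be open and let $\e$ be sufficiently small,
depending on $\dist(\omega,\partial\Omega)$. For every $u\in L^1(\Omega;\R^N)$
with $E:=E_\e[u,\Omega]<\infty$ there is $w\in BV(\omega;\Z^N)$ such that
\begin{equation*}
E_0^\rel[w,\omega]\le E+C\,\frac{E+1}{\lambda^{1/12}}
\qquad\text{and}\qquad
\|w-u\|_{L^1(\omega)}\le C\,\frac{E+1}{\lambda^{11/12}}\,.
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
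We may assume that $E_{\e_i}[u_i,\Omega]$ converges to a finite number $L$. Let
$\omega\subset\subset\Omega$ be a Lipschitz set. Proposition~\ref{prop:approx}
yields $w_i\to u_0$ in $L^1(\omega;\R^N)$ with
$\limsup_iE_0^\rel[w_i,\omega]\le L$. By (R1) we get
$E_0^\rel[u_0,\omega]\le L$, and by (R2) also $|Du_0|(\omega)\le KL$. Letting
$\omega$ increase to $\Omega$ we conclude that $u_0\in BV(\Omega;\Z^N)$ and
$E_0^\rel[u_0,\Omega]\le L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Since the nonlocal term is finite, $u\in L^2(\Omega;\R^N)$. Let $v(x)$ be a
point of $\Z^N$ closest to $u(x)$ if $|u(x)|\le R$, and $v(x)=0$ otherwise.
This function has finitely many values, and for $R$ large enough
$\|u-v\|_{L^2}^2\le\e\lambda(E+1)$. By (\ref{eq:decomp}) and
(\ref{eq:perturb}),
\begin{equation}\label{eq:total}
\int_{\e\lambda}^\infty F_\rho[v]\,\frac{d\rho}\rho
\le\big(\sqrt{\lambda E}+C\sqrt{E+1}\,\big)^2
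\le\lambda E+C\sqrt\lambda\,(E+1)\,.
\end{equation}
The intervals $(\alpha,3\alpha)$ with $\alpha=3^j\e\lambda^2$,
$j=0,\dots,\lfloor\sqrt\lambda\rfloor$, are disjoint. One of them therefore
contributes at most $C\sqrt\lambda\,(E+1)$ to (\ref{eq:total}). We fix this
$\alpha$ and set $\beta=1/\lambda$, so that
$\ln(\beta/\alpha)\ge\lambda-C\sqrt\lambda\ge\lambda/2$. By (\ref{eq:gbound}),
\begin{equation}\label{eq:telescope}
\int_\alpha^\beta\big(g(\rho)-g(3\rho)\big)\frac{d\rho}\rho
=\int_\alpha^{3\alpha}g(\rho)\,\frac{d\rho}\rho
-\int_\beta^{3\beta}g(\rho)\,\frac{d\rho}\rho
\le C\sqrt\lambda\,(E+1)\,.
\end{equation}
Let $M=\lambda^{1/12}$, and denote by $\Phi(\rho)$ the right-hand side of
(\ref{eq:onescale}). Since $\alpha/M\ge\e\lambda$, it follows from
(\ref{eq:total}) and (\ref{eq:telescope}) that
\begin{equation*}
\int_\alpha^\beta\Phi(\rho)\,\frac{d\rho}\rho
\le\lambda E+C\Big(\sqrt\lambda+\frac\lambda M+M^5\sqrt\lambda\Big)(E+1)
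\le\lambda E+C\lambda^{11/12}(E+1)\,.
\end{equation*}
Hence there is $\rho\in(\alpha,\beta)$ with
$\Phi(\rho)\le E+C\lambda^{-1/12}(E+1)$. For small $\e$ we have $M\ge5$ and
$\beta<\dist(\omega,\partial\Omega)$, so Proposition~\ref{prop:onescale}
applies. The function $w$ it provides satisfies the first estimate. The second
one follows from $M\rho\le\lambda^{-11/12}$ and the bound on
$\|u-v\|_{L^2}$.
\end{proof}

\section{Upper bound}\label{sec:upper}

Let $E''$ be the $\Gamma$-$\limsup$ of $E_\e[\cdot,\Omega]$. It is lower
semicontinuous in $L^1$, so by (R1) it suffices to prove
$E''[u]\le E_0[u,\Omega]$ whenever the right-hand side is finite. We may assume
that $u$ is bounded. Indeed, projecting the values of $u$ onto $[-R,R]^N$,
$R\in\N$, does not increase $|[u]|$, and $\gamma_0(\nu,s)$ is comparable to
$|s|^2$. By dominated convergence the projections converge to $u$ both in $L^1$
and in energy. From now on constants may depend on $u$, which we extend by zero
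to a function in $BV(\R^2;\Z^N)$.

We claim that
\begin{equation}\label{eq:pointlimit}
\lim_{r\to0}F_r[u]=E_0[u,\Omega]\,.
\end{equation}
For $\theta\in S^1$ let
\begin{equation*}
I_\theta(t)=\frac1t\int_{\Omega_{t\theta}}
q_\theta\big(u(x+t\theta)-u(x)\big)\,dx\,.
\end{equation*}
On almost every line $\ell$ parallel to $\theta$, the pair $(u,\one_\Omega)$ is
a step function. Its finitely many jumps are at the points of
$J_u\cup\partial\Omega$, and its one-sided limits are the traces
\cite[Theorem~3.108]{AFP}. A jump on $\partial\Omega$ has one side outside
$\Omega$. Hence for small $t$ the contribution of $\ell$ to $I_\theta(t)$ is
exactly $\sum_{J_u\cap\Omega\cap\ell}q_\theta([u])$. For every $t$ it is at
most $C\|u\|_{L^\infty}$ times the variation of $u$ on $\ell$. Integrating over
the lines we obtain $I_\theta(t)\le C$ and
\begin{equation*}
\lim_{t\to0}I_\theta(t)=\int_{J_u\cap\Omega}q_\theta([u])\,|\nu\cdot\theta|\,
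d\calH^1\,.
\end{equation*}
Since $F_r[u]=3r^{-3}\int_0^rt^2\int_{S^1}I_\theta(t)\,d\theta\,dt$, the claim
follows from (\ref{eq:gamma0}) and dominated convergence.

The recovery sequence is $u_\e=\varphi_\e*u$. As $u$ is bounded and in $BV$,
\begin{equation*}
\|u_\e-u\|_{L^2}^2\le C\|u_\e-u\|_{L^1}\le C\e\,,\qquad
\|\nabla u_\e\|_{L^2}^2\le\|\nabla u_\e\|_{L^\infty}\|\nabla u_\e\|_{L^1}
\le\frac C\e\,.
\end{equation*}
The first estimate bounds the potential term of $E_\e^*[u_\e,\Omega]$ by $C$.
The second one gives $F_r[u_\e]\le Cr/\e$, so that the scales $r<\e$ also
contribute at most $C$ to (\ref{eq:decomp}). For the scales $r>\e$ we use
(\ref{eq:perturb}), and arrive at
\begin{equation*}
E_\e^*[u_\e,\Omega]\le C+\bigg[\Big(\int_\e^\infty F_r[u]\,\frac{dr}r\Big)^{1/2}
+C\bigg]^2\,.
\end{equation*}
By (\ref{eq:pointlimit}) and $F_r[u]\le C/r$, the integral equals
$\lambda E_0[u,\Omega]+o(\lambda)$. Therefore
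$\limsup_{\e\to0}E_\e[u_\e,\Omega]\le E_0[u,\Omega]$. Together with
Theorem~\ref{thm:lower}, this proves Theorem~\ref{thm:main}. \qed

\end{document}
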